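# A SHORT PROOF THAT STRICT STATIONARITY AND $N$-TUPLEWISE INDEPENDENCE DO NOT IMPLY THE CENTRAL LIMIT THEOREM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradley and Pruss showed that for every $N\ge2$, a bounded, strictly stationary, $N$-tuplewise independent sequence can violate the Central Limit Theorem along every subsequence. We give a short proof of their full theorem. Two conditionally independent copies of an i.i.d. sequence are interleaved, and Bessel's inequality rules out a normal limit. No recursive construction is needed.

*AMS Mathematics Subject Classification.* 60G10, 60F05.

## 1. Introduction and main result

Let $X:=(X_k,\,k\in\mathbf Z)$ be a sequence of real random variables, and let $\tau$ be the shift on $\mathbf R^{\mathbf Z}$, given by $(\tau x)_k:=x_{k+1}$. One calls $X$ "strictly stationary" when $\tau X$ and $X$ have the same law. One calls it "$N$-tuplewise independent" when any $N$ of its terms, with distinct indices, are independent.

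For identically distributed integrable terms, pairwise independence is enough for the strong law of large numbers (Etemadi [6]). It is not enough for the Central Limit Theorem (CLT), even under strict stationarity (Janson [8]). A stationary counterexample for $N=3$ is due to Bradley [2, 3], and nonstationary ones for all $N$ are due to Pruss [11]. Bradley and Pruss [5] then obtained stationary counterexamples for all $N$. Later, Bradley [4] found a causal, two-state example for $N=5$, and Weakley [12] built on the construction in [5] to obtain a mixing example.

This paper gives a simpler proof of the theorem of [5]. Throughout, $S_n:=X_1+\dots+X_n$, and $\mathcal L(\cdot)$ denotes the law of a random element.

**Theorem 1.1** (Bradley and Pruss). *For each integer $N\ge2$, one can find a strictly stationary sequence $X$ with these four properties:*

*(A) The law of $X_0$ is uniform on $[-\sqrt3,\sqrt3\,]$; in particular it has mean $0$ and variance $1$.*

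*(B) $X$ is $N$-tuplewise independent.*

*(C) The absolute values $|X_k|$, $k\in\mathbf Z$, form an i.i.d. sequence.*

*(D) Each infinite set $Q$ of positive integers has an infinite subset $T$ along which $S_n/\sqrt n$ converges in distribution to a law $\mu$ that is neither degenerate nor normal.*

**Remark 1.2.** The proof uses only that the law in (A) is symmetric and atomless, with variance $1$ and fourth moment at most $3$. It therefore also gives the variant with $N(0,1)$ marginals noted in [5].

**Remark 1.3.** The sequence constructed below is ergodic, as is the one in the journal version of [5]. This is checked in section 4, which is not needed for Theorem 1.1.

The idea is as follows. From an i.i.d. sequence $U$ we extract a family of signs, one for each $L$-adic block of integers, where $L>N$. Together the signs reveal nothing about any $N$ terms of $U$, but they reveal a definite amount about every long sum. We resample $U$ given the signs to get a second sequence $U'$, and interleave $U$ with $-U'$. The characteristic function of a sum over matching stretches of the two sequences is then a squared $L^2$ norm. Two terms of Bessel's inequality show that it is too large to have a normal limit.

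Several ingredients are borrowed. The product of the signs of $L$ adjacent block sums, used at every scale, comes from Pruss [11] and Bradley and Pruss [5]. Related parity conditioning appears in Benjamini, Kozma and Romik [1]. The conditionally independent copy is the "relatively independent self-joining" of ergodic theory, due to Furstenberg (see [7, Chapter 6]). Averaging over shifts is the method of Krylov and Bogolyubov [10], and the journal version of [5] also uses random shifts and a weak limit (see the account in [12]).

What is new here, as far as we know, is to leave the sign products free and share them between two copies. In [5] they are forced to equal $-1$, scale by scale. That calls for an induction carrying several properties, among them a permutation symmetry and the signs of mixed moments of order $L$, followed by a comparison of $L$th moments across scales. None of this is needed below.

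We use three textbook facts (see [9]):

- A random element of $\mathbf R^{\mathbf Z}$ has a regular conditional distribution given any $\sigma$-field.
- A tight sequence of laws on a Polish space has a weakly convergent subsequence (Prokhorov's theorem).
- Under convergence in distribution with bounded fourth moments, the first two moments converge.

## 2. Part 1 of proof of Theorem 1.1

Here we construct a nonstationary sequence $Y$. Section 3 makes it stationary.

**Step 2.1.** Fix an even integer $L>\max\{N,4\}$, and let $\lambda$ be the law in (A). If $W_1,\dots,W_n$ have law $\lambda$ and any four or fewer of them are independent, then expanding the powers of $W:=W_1+\dots+W_n$ gives
$$EW=0,\qquad EW^2=n,\qquad EW^4=nEW_1^4+3n(n-1)\le3n^2. \tag{2.1}$$

**Step 2.2.** Let $U:=(U_k,\,k\in\mathbf Z)$ be i.i.d. with law $\lambda$. For finite $J\subset\mathbf Z$, write $U(J):=\sum_{k\in J}U_k$.

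A *block* is a set $I=\{jL^m,\dots,(j+1)L^m-1\}$ with $j\in\mathbf Z$ and $m\ge1$. Its *parts* $I_1,\dots,I_L$ are the consecutive intervals of length $L^{m-1}$ into which it divides. Its *sign* is
$$\varepsilon_I:=\prod_{t=1}^L\operatorname{sgn}U(I_t),$$
which equals $\pm1$ a.s. because $\lambda$ has no atoms.

Let $\mathcal E$ be the $\sigma$-field generated by the signs of all blocks. For $A\subset\mathbf Z$, let $\mathcal G_A$ be the $\sigma$-field generated by the $U_k$, $k\in A$, together with all of the $|U_k|$, $k\in\mathbf Z$.

**Lemma 2.3.** *Suppose $A\subset\mathbf Z$, and $\mathcal B$ is a family of blocks each having a part disjoint from $A$. Then the signs $\varepsilon_I$, $I\in\mathcal B$, have mean $0$ and are jointly independent of $\mathcal G_A$. In particular, $\mathcal E$ is independent of $\mathcal G_A$ whenever $\operatorname{card}A<L$.*

**Proof.** Let $G\in\mathcal G_A$, and let $\mathcal T\subset\mathcal B$ be finite and nonempty. Choose a longest block $I\in\mathcal T$ and a part $H$ of $I$ disjoint from $A$. Replace $U_k$ by $-U_k$ for all $k\in H$. This preserves the law of $U$ and the value of $1_G$, and it negates $\varepsilon_I$.

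Any other block in $\mathcal T$ is either disjoint from $H$ or contained in $H$. In the first case its sign is untouched. In the second case all $L$ factors of its sign are negated, so the sign is again unchanged, because $L$ is even. Hence
$$E\Big[1_G\prod_{K\in\mathcal T}\varepsilon_K\Big]=0 .$$

For any choice of $e_K\in\{-1,1\}$, expanding the product $\prod_{K\in\mathcal T}(1+e_K\varepsilon_K)/2$ now gives
$$P\big(G\cap\{\varepsilon_K=e_K\text{ for all }K\in\mathcal T\}\big)=2^{-\operatorname{card}\mathcal T}P(G).$$
This proves the first assertion. If $\operatorname{card}A<L$, then every block has a part disjoint from $A$, and the second assertion follows. ∎

**Step 2.4.** On an enlarged probability space, draw $U'$ from the conditional distribution of $U$ given $\mathcal E$, conditionally independently of $U$. Then $U'$ has the same law as $U$, and for bounded Borel functions $f,g:\mathbf R^{\mathbf Z}\to\mathbf C$,
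$$E\Big[f(U)\,\overline{g(U')}\Big]=E\Big[E\big(f(U)\mid\mathcal E\big)\ \overline{E\big(g(U)\mid\mathcal E\big)}\Big]. \tag{2.2}$$
Define the sequence $Y$ by
$$Y_{2k}:=U_k,\qquad Y_{2k+1}:=-U'_k\qquad(k\in\mathbf Z).$$

**Lemma 2.5.** *Each $Y_k$ has law $\lambda$, any $L-1$ of the $Y_k$ are independent, and the $|Y_k|$, $k\in\mathbf Z$, are independent.*

**Proof.** Each of $U$ and $-U'$ is i.i.d. with law $\lambda$. If $\operatorname{card}A<L$, then by Lemma 2.3 and (2.2), $\mathcal G_A$ is independent of the entire sequence $U'$. Thus any $L-1$ or fewer terms of $U$ are jointly independent of $U'$, and so is the sequence $(|U_k|,\,k\in\mathbf Z)$. The lemma follows. ∎

**Lemma 2.6.** *Put $\delta:=(8L^2)^{-2L}$. For all integers $a$ and all $n\ge4L$,*
$$E\cos\frac{Y_{a+1}+\dots+Y_{a+n}}{\sqrt n}\ \ge\ c_n:=(1+\delta)\Big(1-\frac1{2n}\Big)^n-\frac2{\sqrt n}.$$

**Proof.** Put $s:=n^{-1/2}$ and $p:=\lfloor n/2\rfloor$. Choose $j$ with $2j\in\{a+1,a+2\}$, and let $J:=\{j,\dots,j+p-1\}$. The sum $Y_{a+1}+\dots+Y_{a+n}$ differs by at most two terms from
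$$Y_{2j}+\dots+Y_{2j+2p-1}=U(J)-U'(J).$$
Since $E|Y_k|\le1$ and the cosine is 1-Lipschitz, it is enough to prove
$$E\cos\big(s[U(J)-U'(J)]\big)\ge(1+\delta)\Big(1-\frac1{2n}\Big)^n. \tag{2.3}$$

Choose $\ell\in\{1,L,L^2,\dots\}$ with $4L\ell\le n<4L^2\ell$. Then $p\ge2L\ell$, so $J$ contains a block $I$ of length $L\ell$. Put $F:=e^{isU(J)}$. Apply (2.2), and then Bessel's inequality for the orthonormal, $\mathcal E$-measurable pair $1,\varepsilon_I$:
$$E\,e^{is[U(J)-U'(J)]}=E\,\big|E(F\mid\mathcal E)\big|^2\ \ge\ |EF|^2+|E(F\varepsilon_I)|^2. \tag{2.4}$$
In particular, the left side of (2.4) is real, and so equals the left side of (2.3).

The two expectations on the right involve only the i.i.d. sequence $U$, and they factor. By the symmetry of $\lambda$,
$$\phi:=Ee^{isU_0}=E\cos(sU_0)\in\Big[1-\frac1{2n},\,1\Big],$$
and for each part $I_t$ of $I$,
$$E\big[e^{isU(I_t)}\operatorname{sgn}U(I_t)\big]=i\beta,\qquad\text{where }\ \beta:=E\sin|sU(I_1)|.$$
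Hence $EF=\phi^p$ and $E(F\varepsilon_I)=\phi^{p-L\ell}(i\beta)^L$. As $2p\le n$, the right side of (2.4) is at least $\phi^n(1+\beta^{2L})$.

It remains to show that $\beta\ge1/(8L^2)$. For all real $x$ one has $\sin|x|\ge x^2-x^4$. (For $|x|\le1$, use $\sin|x|\ge|x|-|x|^3/6$. For $1\le|x|\le\pi$ the two sides lie on opposite sides of $0$. For $|x|\ge\pi$ the right side is below $-1$.) The number $v:=s^2\ell=\ell/n$ satisfies $1/(4L^2)<v\le1/(4L)\le1/6$. So by (2.1),
$$\beta\ge v-3v^2\ge v/2\ge1/(8L^2).$$
This proves (2.3). ∎

## 3. Part 2 of proof of Theorem 1.1

**Step 3.1.** For $r\ge1$, put $\nu_r:=r^{-1}\sum_{a=1}^r\mathcal L(\tau^aY)$. Every coordinate has law $\lambda$ under every $\nu_r$, so these measures are tight on $\mathbf R^{\mathbf Z}$. Let $X$ be a random sequence whose law is the weak limit of a subsequence. Along that subsequence, for every bounded continuous $f:\mathbf R^{\mathbf Z}\to\mathbf R$,
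$$Ef(X)=\lim_r\frac1r\sum_{a=1}^rEf(\tau^aY). \tag{3.1}$$
Replacing $f$ by $f\circ\tau$ changes the average in (3.1) by at most $2r^{-1}\sup|f|$. Hence $X$ is strictly stationary.

**Step 3.2.** Let $f$ be a bounded continuous function either of at most $L-1$ coordinates, or of the absolute values of finitely many coordinates. By Lemma 2.5, $Ef(\tau^aY)=Ef(U)$ for all $a$. So $Ef(X)=Ef(U)$ by (3.1). This gives (A), (C), and $(L-1)$-tuplewise independence, which includes (B).

**Step 3.3.** Since $L-1\ge4$, (2.1) applies to $S_n$. Thus $S_n/\sqrt n$ has mean $0$, variance $1$, and fourth moment at most $3$. Any infinite set $Q$ therefore has an infinite subset $T$ along which $S_n/\sqrt n$ converges in distribution to a law $\mu$ with mean $0$ and variance $1$. In particular $\mu$ is nondegenerate, and the only normal law it could be is $N(0,1)$.

By Lemma 2.6 and (3.1), $E\cos(S_n/\sqrt n)\ge c_n$ for all $n\ge4L$. Consequently
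$$\int\cos x\ \mu(dx)\ \ge\ \lim_{n\to\infty}c_n=(1+\delta)e^{-1/2}.$$
For $N(0,1)$ this integral equals $e^{-1/2}$. So $\mu$ is not normal, which establishes (D) and Theorem 1.1. ∎

## 4. Proof of Remark 1.3

**Step 4.1.** Fix $b=L^m$ with $m\ge1$. For $j\in\mathbf Z$, put
$$B_j:=\{jb,\dots,(j+1)b-1\},\qquad V_j:=(Y_k:\ 2jb\le k<2(j+1)b).$$
We show that the $V_j$ are identically distributed and pairwise independent.

Let $\xi_j$ and $\xi_j'$ be the restrictions of $U$ and $U'$ to $B_j$. Let $\eta_j$ list the signs of the blocks contained in $B_j$. Then $\eta_j$ is a fixed function of $\xi_j$, and $V_j$ is a fixed function of $(\xi_j,\xi_j')$. Put $\kappa(y):=\mathcal L(\xi_0\mid\eta_0=y)$.

Suppose $i\ne j$. A block contained in neither $B_i$ nor $B_j$ has a part disjoint from $A:=B_i\cup B_j$. Indeed, such a block misses $A$ entirely if its length is at most $b$, and otherwise $A$ meets at most two of its parts. By Lemma 2.3, the signs of all such blocks are jointly independent of $(\xi_i,\xi_j)$. Hence
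$$\mathcal L(\xi_i,\xi_j\mid\mathcal E)=\mathcal L(\xi_i,\xi_j\mid\eta_i,\eta_j)=\kappa(\eta_i)\times\kappa(\eta_j).$$
By Step 2.4, the conditional law of $(\xi_i,\xi_i',\xi_j,\xi_j')$ given $\mathcal E$ is therefore $\kappa(\eta_i)\times\kappa(\eta_i)\times\kappa(\eta_j)\times\kappa(\eta_j)$. Since $\eta_i$ and $\eta_j$ are i.i.d., so are $V_i$ and $V_j$.

**Step 4.2.** Let $f$ be a continuous function of the coordinates $x_0,\dots,x_d$ with $|f|\le1$, and put $M_n(x):=n^{-1}\sum_{k=0}^{n-1}f(\tau^kx)$. Take $b>d$. The sum of $f(\tau^kY)$ over $2jb\le k<2(j+1)b-d$ has the form $g(V_j)$, where $g$ does not depend on $j$ and $|g|\le2b$. Put $\gamma:=Eg(V_0)/(2b)$.

Any $n$ consecutive integers consist of at most $n/(2b)$ full intervals $[2jb,\,2(j+1)b)$ and fewer than $4b$ other points. The $g(V_j)$ are uncorrelated by Step 4.1, so for every $a$,
$$\|M_n(\tau^aY)-\gamma\|_2\le\sqrt{\frac{2b}n}+\frac d{2b}+\frac{8b}n .$$
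By (3.1), applied to $(M_n-\gamma)^2$, the same bound holds for $\|M_n(X)-\gamma\|_2$, and hence for the standard deviation of $M_n(X)$. Letting $n\to\infty$ and then $b\to\infty$ shows that $M_n(X)\to Ef(X)$ in $L^2$.

Scalar multiples of shifts of such functions $f$ are dense in $L^2(\mathcal L(X))$, and averaging is a contraction on that space. So the convergence holds for every square-integrable $f$. Applied to the indicator of a shift-invariant set, it shows that the set has probability $0$ or $1$. Thus $X$ is ergodic. ∎
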